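# Geometric Lie algebras of singularities beyond ADE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Jeong and Kim recovered the ADE Lie algebras from the variation operator and the Seifert form of a simple singularity. Their bracket rules can be read as a presentation of a Lie algebra for any isolated hypersurface singularity. We determine this Lie algebra whenever the symmetrized Seifert form has at least four negative eigenvalues. This includes every singularity of multiplicity at least seven in two or more variables. The answer is Borcherds' Lie algebra of physical states of the Milnor lattice. Its roots are the nonzero classes of norm at most 2, and their multiplicities are differences of partition numbers. For a nondegenerate lattice it is simple unless the Milnor number is 26. We obtain the same multiplicities for the Lie algebra of Saito and Yoshii of every singularity that is not simple, parabolic or hyperbolic.

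## 1. Introduction

### 1.1. Vanishing cycles and Lie algebras

The vanishing cycles of a simple surface singularity form a root system of type ADE, and so determine a simple Lie algebra. Cho, Jeong and Kim [CJK] made this construction geometric. Their roots are relative cycles in the Milnor fiber, and all structure constants, including the signs, are intersection numbers with variation images. They ask how to define geometric roots beyond ADE. Behind this is an older problem of Slodowy [Sl] and Saito [Sa]: what is the Lie algebra of a general singularity?

The difficulty is that the Milnor lattice usually has many positive and many negative directions. There is then no Weyl chamber, no Kac–Moody triangular decomposition, and no denominator formula from which to compute multiplicities.

### 1.2. Known constructions beyond ADE

#### 1.2.1. Generators and relations

Slodowy [Sl] attached an intersection matrix Lie algebra to a Dynkin diagram of a singularity. He took Chevalley generators and set every homogeneous element of norm greater than 2 equal to zero. Saito and Yoshii [SY] found Serre-type presentations for the semidefinite root systems of simple elliptic singularities.

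#### 1.2.2. Vertex operators

Extending the Frenkel–Kac construction [FK], Borcherds [Bo] associated to an even lattice a *Lie algebra of physical states*. The Lie algebra of a generalized root system in the sense of [SY] is the subalgebra generated by the roots. Saito [Sa] proposed studying it for the fourteen exceptional unimodal singularities. For Lorentzian lattices this subalgebra can be proper and is hard to describe, as already happens for $E_{10}$ [GN]. We know of no earlier multiplicity formula or presentation for it when the Milnor lattice has two or more negative directions.

### 1.3. Basic singularity theory

Let $f:(\mathbb C^n,0)\to(\mathbb C,0)$ be an isolated singularity with Milnor fiber $M$ and Milnor number $\mu$. The variation operator identifies $Q=H_{n-1}(M,\partial M;\mathbb Z)$ with $H_{n-1}(M;\mathbb Z)$, see [AGV]. Following [CJK], put
$$(\alpha,\beta)=\pm\big(\operatorname{var}(\alpha)\bullet\beta+\operatorname{var}(\beta)\bullet\alpha\big),\qquad \varepsilon(\alpha,\beta)=(-1)^{\operatorname{var}(\beta)\bullet\alpha}.$$
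The sign depends only on $n$ and is chosen so that vanishing cycles have *norm* $(\alpha,\alpha)=2$. The function $\varepsilon$ is bimultiplicative, and $\varepsilon(\alpha,\alpha)=(-1)^{(\alpha,\alpha)/2}$.

Up to sign, $Q$ is the Milnor lattice of a stabilization of $f$ in $3 \bmod 4$ variables. Let $\Phi\subset Q$ be the set of vanishing cycles of this stabilization. We call its elements *geometric roots*.

Write $R$ for the radical of $Q$ and $\mu_-$ for the number of negative eigenvalues of the form. The singularities with $\mu_-\le1$ are the simple, parabolic and hyperbolic ones. The curve $x^3+y^{13}$ has $\mu_-=4$. If $n\ge2$ and $f$ has multiplicity at least 7, then $f$ deforms to a stabilized ordinary sevenfold point of a plane curve, so $\mu_-\ge6$.

### 1.4. Main result 1: Structure of the geometric Lie algebra

**Definition 1.1.** The *geometric Lie algebra* $\mathfrak g_{geo}$ of $f$ is generated by the vector space $\mathfrak h=Q\otimes\mathbb C$ and symbols $g_\alpha$, $\alpha\in\Phi$, subject to the following relations.

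1. $[\xi,\eta]=0$ and $[\xi,g_\alpha]=(\xi,\alpha)g_\alpha$ for $\xi,\eta\in\mathfrak h$.
2. $[g_\alpha,g_{-\alpha}]=-\alpha$.
3. $[g_\alpha,g_\beta]=\varepsilon(\alpha,\beta)g_{\alpha+\beta}$ if $(\alpha,\beta)=-1$.
4. $[g_\alpha,g_\beta]=0$ if $(\alpha,\beta)\ge0$.

For a simple singularity this is the complete multiplication table of [CJK]. In general it leaves the brackets with $(\alpha,\beta)\le-2$ unspecified, apart from (2). The algebra is graded by $Q$, but nothing in the definition bounds its homogeneous components.

Let $\mathfrak p$ be the Lie algebra of physical states of $Q$, recalled in Section 3. There is a graded homomorphism $\pi:\mathfrak g_{geo}\to\mathfrak p$. Define $\mathsf m(\ell)$ by
$$\sum_{\ell\ge0}\mathsf m(\ell)t^\ell=(1-t)\prod_{k\ge1}(1-t^k)^{-(\mu-1)},\qquad \mathsf m(\ell)=0\ \text{ for }\ell<0 .$$

**Theorem 1.2.** *If $\mu_-\ge4$, then $\pi:\mathfrak g_{geo}\to\mathfrak p$ is an isomorphism. The component of degree $\lambda\in Q$ has dimension*
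$$\begin{cases}\mathsf m(\ell)&\text{if }\lambda\notin R\text{ and }(\lambda,\lambda)=2-2\ell,\\ \mu-1&\text{if }\lambda\in R\setminus\{0\},\\ \mu&\text{if }\lambda=0.\end{cases}\tag{1.1}$$
*In particular, the roots of $\mathfrak g_{geo}$ are exactly the nonzero classes of norm at most 2.*

For simple singularities, [CJK] describes the roots both by vanishing cycles and by the inequality $(\lambda,\lambda)\le2$. In the range of Theorem 1.2, the first description gives the generators and the second gives all the roots.

### 1.5. Main result 2: The vertex operator realization

The image of $\pi$ is the Lie algebra of Saito and Yoshii. We determine it under a weaker hypothesis.

**Theorem 1.3.** *If $\mu_-\ge2$, then $\pi$ is surjective, and the components of $\mathfrak p$ have the dimensions (1.1).*

This applies to all fourteen exceptional singularities. For $E_{12}$, the classes of norm $2,0,-2,-4$ have multiplicities $1,10,66,341$.

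**Theorem 1.4.** *Suppose that $\mu_-\ge2$ and $R=0$. If $\mu\ne26$, then $\mathfrak p$ is simple. If $\mu=26$, it has a nonzero ideal containing every proper ideal, and the root multiplicities of the quotient are the coefficients of $\prod_{k\geq1}(1-t^k)^{-24}$.*

Thus the geometric Lie algebra of $x^3+y^{13}$ is simple, and that of $x^3+y^{14}$ is not.

**Remark 1.5.** We do not know whether $\pi$ is injective when $\mu_-$ is 2 or 3. Slodowy's algebra maps onto $\mathfrak p$ when $\mu_-\geq2$, but we do not claim that this map is an isomorphism.

The main task is to bound $\mathfrak g_{geo}$ from above. We grade it by pairing with an isotropic vector $\delta$. Frenkel–Kac operators account for most of the degree one part. We show that one further field accounts for the rest, and that the outcome does not depend on $\delta$. This field is modelled on Brower's longitudinal Virasoro algebra [Br] and on the Virasoro factor in Billig's modules over toroidal Lie algebras [Bi]. Here it has to be derived from relations (1)–(4).

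### 1.6. Organization of the paper

Section 2 contains the lattice theory. In Section 3 we prove Theorem 1.3. Sections 4 and 5 study the components of norm zero and the degree one part of $\mathfrak g_{geo}$. Theorems 1.2 and 1.4 are proved in Sections 6 and 7.

## 2. Milnor lattices and geometric roots

Let $\Lambda$ be an even lattice, possibly degenerate. A vector $x$ is *unimodular in $\Lambda$* if $(x,\Lambda)=\mathbb Z$. We write $\Phi(\Lambda)$ for the set of unimodular vectors of norm 2. A *null vector of $\Lambda$* is a unimodular vector of norm 0.

The hyperbolic plane $U$ has a basis of isotropic vectors $u,u'$ with $(u,u')=1$. We call $\Lambda$ *$g$-split* if it contains $U^g$ and its form has rank greater than $2g$ modulo every prime. In that case $\Lambda=U^g\oplus\Lambda'$, and the values of the form on $\Lambda'$ generate $\mathbb Z$.

**Proposition 2.1.** *If $\mu_-\ge2$, then $Q$ is 2-split and $\Phi=\Phi(Q)$. If $\mu_-\ge4$, then $Q$ is 4-split.*

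*Proof.* By Arnold's classification [AGV], $f$ deforms to one of $E_{12},Z_{11},Q_{10}$. Their lattices are $U^2\oplus E_8$, $U^2\oplus E_7$ and $U^2\oplus E_6$. Hence $Q\supset U^2\oplus E_6$, and the form has rank at least 9 modulo every prime. The equality $\Phi=\Phi(Q)$ is Ebeling's theorem [Eb].

Write $Q/R=U^2\oplus Q_0$. The discriminant group of $Q_0$ has at most $\operatorname{rk}Q_0-5$ generators. By [Ni, Corollary 1.13.5], an indefinite nondegenerate even lattice of rank $r$ splits off $U$ if its discriminant group has at most $r-3$ generators. When $\mu_-\ge4$ we can apply this twice to $Q_0$. ∎

These are the only properties of $Q$ that we use.

### 2.1. Transvections

For $w$ isotropic and $v\perp w$, consider the isometry
$$T_{w,v}(x)=x+(x,w)v-(x,v)w-\tfrac12(v,v)(x,w)w .$$
We need the following form of Eichler's criterion [Ei].

**Lemma 2.2.** *Let $U_1\oplus U_2\subset\Lambda_0\subset\Lambda$, where $U_i$ is a hyperbolic plane with basis $u_i,u_i'$. Let $\mathcal T$ be generated by the $T_{w,v}$ with $w\in\{u_1,u_1',u_2,u_2'\}$ and $v\in\Lambda_0\cap w^\perp$.*

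1. *Any vector can be made orthogonal to $U_1$ by an element of $\mathcal T$ fixing $(U_1\oplus U_2)^\perp$ pointwise.*
2. *If $x,y\in\Lambda$ have equal norms, $x-y\in\Lambda_0$, and $(x,\Lambda_0)=(y,\Lambda_0)=\mathbb Z$, then $x\in\mathcal Ty$.*

*Proof.* Identify $U_1\oplus U_2$ with the integral $2\times2$ matrices, with the determinant as quadratic form. The transvections with $v\in U_1\oplus U_2$ give the elementary row and column operations. Diagonalization proves (1).

For (2), note that $\mathcal T$ acts trivially on $\Lambda/\Lambda_0$. Assume $x\perp U_1$, and choose $v\in\Lambda_0\cap U_1^\perp$ with $(x,v)=-1$. Then $T_{u_1',v}x=x+u_1'$. So we may assume $(x,u_1)=1$, and likewise $(y,u_1)=1$. Now $x-y=v+cu_1$ for some $v\in\Lambda_0\cap U_1^\perp$. The vectors $T_{u_1,v}y$ and $x$ agree modulo $u_1$ and have equal norms, so they are equal. ∎

**Corollary 2.3.** *Let $\Lambda$ be $g$-split, with $g\ge2$.*

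1. *Any $g-1$ vectors lie in the $(g-1)$-split orthogonal complement of some hyperbolic plane.*
2. *If $x$ is unimodular, there is a splitting $\Lambda=U\oplus\Lambda_1$ with $\Lambda_1$ $(g-1)$-split and $x=u'+\frac12(x,x)u$.*
3. *Any two null vectors are joined by a chain of null vectors with consecutive pairings $-1$.*

*Proof.* For (1), use Lemma 2.2(1) repeatedly to move the $i$-th vector out of the last $g-i$ copies of $U$, keeping the earlier vectors fixed. Part (2) is Lemma 2.2(2) with $\Lambda_0=\Lambda$.

For (3), the group $\mathcal T$ is transitive on null vectors. Each generator sends $u_1$ to a vector pairing to $-1$ with $-u_1'$, and so preserves the connected component of $u_1$. ∎

### 2.2. Adding geometric roots

Given a splitting $\Lambda=U\oplus\Lambda_1$, the geometric roots with $(\alpha,u)=1$ are the vectors
$$b(v)=u'+v+\big(1-\tfrac12(v,v)\big)u,\qquad v\in\Lambda_1 .$$
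We have $b(v+w)-b(v)-b(w)+b(0)=-(v,w)u$. Hence **the $b(v)$ generate $\Lambda$ if $\Lambda$ is 1-split**.

For $r\in\Phi(\Lambda_1)$ we have
$$b(v+r)=b(v)+r-\big((v,r)+1\big)u,\qquad \big(b(v),b(v+r)\big)=1. \tag{2.1}$$
So if $\Lambda$ is 2-split, any two of the $b(v)$ are joined by a chain of such roots with consecutive pairings 1.

Call a subset of $\Phi(\Lambda)$ *closed* if, whenever it contains $\alpha$ and $\beta$ with $(\alpha,\beta)=-1$, it also contains $\alpha+\beta$.

**Lemma 2.4.** *Let $\Lambda$ be 3-split. A closed subset equals $\Phi(\Lambda)$ in either of the following cases.*

1. *It contains all $\beta$ with $(\beta,u)=\pm1$, for some null vector $u$.*
2. *It contains all $\beta$ with $|(\beta,\alpha)|\le1$, for some $\alpha\in\Phi(\Lambda)$.*

*Proof.* (1) Let $\beta\in\Phi(\Lambda)$ and $k=(\beta,u)$. The image of $x\mapsto((x,\beta),(x,u))$ in $\mathbb Z^2$ contains $(k,0)$, $(2,k)$, and vectors of the form $(a,1)$ and $(1,a')$. It therefore contains $(0,k)$, then $(2,0)$, then $(0,2)$. Reducing modulo 2 shows that it also contains $(1,1)$.

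Choose $x$ with $(x,\beta)=(x,u)=1$. By Corollary 2.3(1), some hyperbolic plane is orthogonal to $\beta$ and $u$. Changing the component of $x$ in that plane, we arrange $(x,x)=2$. Then $\beta=x+(\beta-x)$ is a sum of geometric roots that pair with $u$ to $1$ and $k-1$. This settles $k=0$, and it settles $k\ge2$ by induction. Negative $k$ is symmetric.

(2) By Corollary 2.3(2), write $\Lambda=U\oplus\Lambda_1$ with $\Lambda_1=U_1\oplus\Lambda_2$, $\alpha=u_1+u_1'$, and $\Lambda_2$ 1-split. The lattice $\Lambda_1$ is generated by the roots $r$, $r+u_1$, $r+u_1'$ with $r\in\Phi(\Lambda_2)$. These pair with $\alpha$ to 0 or 1. Starting from $\pm b(0)$, formula (2.1) shows that the subset contains every $\pm b(v)$. Now apply (1). ∎

**Lemma 2.5.** *Let $\Lambda$ be 3-split, and let $\phi$ be a map from $\Phi(\Lambda)$ to an abelian group. If $\phi(\alpha+\beta)=\phi(\alpha)+\phi(\beta)$ whenever $(\alpha,\beta)=-1$, then $\phi$ extends to a homomorphism on $\Lambda$.*

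*Proof.* In a 2-split lattice, every geometric root pairs to $-1$ with another, by Corollary 2.3(2). In particular $\phi(-\alpha)=-\phi(\alpha)$.

Write $\Lambda=U\oplus\Lambda_1$. For $r,r'\in\Phi(\Lambda_1)$ with $(r,r')=-1$, the sum $\phi(r+iu)+\phi(r'+ju)$ depends only on $i+j$. Hence $\phi(r+iu)=\phi(r)+i\kappa_r$, with $\kappa_r=\kappa_{r'}=\kappa_{-r}$. By the observation after (2.1), applied to $\Lambda_1$, the element $\kappa_r$ has a constant value $\kappa$ on a set of roots generating $\Lambda_1$.

Put $\psi(v)=\phi(b(v))-\phi(b(0))+\frac12(v,v)\kappa$. For $r$ in this generating set, (2.1) gives $\psi(v+r)-\psi(v)=\phi(r)$ for all $v$. So $\psi$ is a homomorphism on $\Lambda_1$. Extend it to $\Lambda$ by $u\mapsto\kappa$ and $b(0)\mapsto\phi(b(0))$. The extension agrees with $\phi$ on every $\pm b(v)$, and hence everywhere by Lemma 2.4(1). ∎

**Lemma 2.6.** *Let $\Lambda$ be 2-split, and let $Y$ be a $\Lambda$-graded vector space. Suppose that for each $\alpha\in\Phi(\Lambda)$ an $\mathfrak{sl}_2$-triple acts on $Y$, by locally nilpotent operators of degrees $\pm\alpha$ and by the scalar $(\alpha,\lambda)$ on $Y_\lambda$. If $Y_\lambda=0$ for all unimodular $\lambda$, then $Y_\lambda=0$ for all $\lambda$ outside the radical of $\Lambda$.*

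*Proof.* Suppose $Y_\lambda\neq0$ with $\lambda$ outside the radical. Write $\Lambda=U\oplus\Lambda_1$ with $\lambda\in\Lambda_1$, and choose $v\in\Lambda_1$ with $(v,\lambda)>0$. Then $(b(v),\lambda)>0$, so $Y_{\lambda-b(v)}\ne0$. But $\lambda-b(v)$ pairs with $u$ to $-1$, so it is unimodular. ∎

## 3. The Lie algebra of physical states

In this section $Q$ is 2-split.

### 3.1. Vertex operators

We follow [Bo, Ka]. The lattice vertex algebra is $V=\bigoplus_{\lambda\in Q}V_\lambda$. The space $V_\lambda$ consists of polynomials in variables $\xi(-k)$, with $\xi\in\mathfrak h$ and $k\ge1$, multiplied by $e^\lambda$. Here $e^\lambda e^\nu=\varepsilon(\lambda,\nu)e^{\lambda+\nu}$. For $k>0$, the operator $\xi(k)$ is the derivation sending $\eta(-k)$ to $k(\xi,\eta)$, and $\xi(0)$ acts on $V_\lambda$ by $(\xi,\lambda)$. The field of $e^\gamma$ is $E^-_\gamma(z)E^+_\gamma(z)e^\gamma z^{\gamma(0)}$, where
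$$E^-_\gamma(z)=\exp\sum_{k>0}\frac{\gamma(-k)}kz^k,\qquad E^+_\gamma(z)=\exp\Big(-\sum_{k>0}\frac{\gamma(k)}kz^{-k}\Big).$$

If $Q$ is degenerate, embed it in a nondegenerate even lattice. The Virasoro operators $L_k$ with $k\ge-1$ still preserve $V$. The operator $L_0$ defines the *weight*, in which $\xi(-k)$ counts $k$ and $e^\lambda$ counts $\frac12(\lambda,\lambda)$. Let $P^h$ be the space of vectors of weight $h$ killed by all $L_k$ with $k\geq1$.

The Lie algebra $\mathfrak p$ is the image of $P^1$ in $V/L_{-1}V$, with bracket $[a,b]=a_{(0)}b$. For $a\in P^1$, the operator $a_{(0)}$ preserves $P^1$.

The operator $L_{-1}$ is injective on $V_\lambda$ for $\lambda\ne0$. Hence the relations $[L_k,L_{-1}]=(k+1)L_{k-1}$ give $P^1\cap L_{-1}V=L_{-1}P^0$. So $\mathfrak p=P^1/L_{-1}P^0$. For isotropic $p$, this gives
$$\mathfrak p_p=(p^\perp\otimes\mathbb C)/\mathbb Cp,$$
where $\xi$ corresponds to $\xi(-1)e^p$.

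The assignments $\xi\mapsto\xi(-1)e^0$ and $g_\alpha\mapsto e^\alpha$ respect Definition 1.1 and define $\pi$. For $p$ isotropic, $\xi,\eta\perp p$ and $\beta\in\Phi$, taking residues gives
$$\begin{aligned}
[e^\beta,e^{p-\beta}]&=\varepsilon(\beta,p-\beta)\,\beta(-1)e^p&&\text{if }(\beta,p)=0,\\
[\xi(-1)e^p,e^\beta]&=\varepsilon(p,\beta)(\xi,\beta)\,e^{\beta+p}&&\text{if }(\beta,p)=0,\\
[e^\beta,\xi(-1)e^p]&=\varepsilon(\beta,p)\,(s_\beta\xi)(-1)e^{p+\beta}&&\text{if }(\beta,p)=-1,\\
[\xi(-1)e^{jp},\eta(-1)e^{kp}]&=j(\xi,\eta)\,p(-1)e^{(j+k)p}.
\end{aligned}\tag{3.1}$$
Here $s_\beta\xi=\xi-(\xi,\beta)\beta$. The last bracket vanishes in $\mathfrak p$ unless $j+k=0$.

The next count is classical for nondegenerate lattices [GT].

**Lemma 3.1.** *For $\lambda\notin R$, the dimension of $P^h\cap V_\lambda$ is the coefficient of $t^{h-(\lambda,\lambda)/2}$ in $\prod_k(1-t^k)^{-(\mu-1)}$. Hence $\mathfrak p$ has the dimensions (1.1).*

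*Proof.* Choose isotropic $\delta,\delta'\in\mathfrak h$ with $(\delta,\lambda)=(\delta,\delta')=1$. Grade $V_\lambda$ by the number of variables $\delta'(-k)$ minus the number of variables $\delta(-k)$.

For $k\geq1$, the operator $L_k$ is the sum of $\lambda(k)$ and a quadratic operator that preserves this grading. Its component of highest degree is therefore $\delta'(k)=k\,\partial/\partial\delta(-k)$.

Consider the Chevalley–Eilenberg complex of $\bigoplus_{k\ge1}\mathbb CL_k$ with coefficients in $V_\lambda$. It is finite dimensional in each weight. The leading part of its differential is the de Rham differential in the variables $\delta(-k)$. The cohomology of this leading part lies in degree zero and consists of the polynomials in the remaining variables. The spectral sequence therefore degenerates, which gives the count. ∎

### 3.2. Proof of Theorem 1.3

A *null plane* is a sublattice $\Pi=\langle u_1,u_2\rangle$ of some $U_1\oplus U_2\subset Q$. Its primitive vectors are null vectors. The following is a variant of the construction of Del Giudice, Di Vecchia and Fubini [DDF].

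**Proposition 3.2.** *Let $\Pi$ be a null plane with $(\lambda,\Pi)=\mathbb Z$. Then $\mathfrak p_\lambda$ is spanned by the elements*
$$[y_1,[y_2,\dots[y_s,e^\beta]\dots]],\qquad y_i\in\mathfrak p_{p_i},\quad p_i\in\Pi,\quad(p_i,\lambda)<0,\quad \beta=\lambda-\textstyle\sum p_i\in\Phi .$$

*Proof.* Choose the bases so that $(\lambda,u_1)=1$ and $(\lambda,u_2)=0$. Complete $u_1,u_2,u_1',u_2'$ to a basis of $\mathfrak h$ by vectors orthogonal to them. Define the *outer degree* of a polynomial to be its degree in the variables not coming from $u_1,u_2$.

For each $k\ge1$, take the $\mu-1$ operators $(\xi(-1)e^p)_{(0)}$ given by

- $p=-ku_1$, with $\xi$ any basis vector other than $u_1,u_1'$;
- $p=u_2-ku_1$, with $\xi=u_1'+ku_2'$.

In each case $(\xi,p)=0$ and $(p,\lambda)=-k$. Write $E_p^-(z)=\sum_j S_jz^j$. The $S_j$ have outer degree zero, and $E_p^+(z)-1$ lowers outer degree.

Let the operator act on $V_{\lambda+q}$ with $q\in\Pi$. If $\xi\neq u_2$, it raises outer degree by at most one. Apart from replacing $e^{\lambda+q}$ by $\pm e^{\lambda+q+p}$, its leading part is multiplication by
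$$\sum_{j=1}^k\xi(-j)S_{k-j}=\xi(-k)+(\text{terms of higher polynomial degree}).$$
If $\xi=u_2$, the same formula gives its exact action on polynomials of outer degree zero.

Write $(\lambda,\lambda)=2-2\ell$. Form the ordered monomials in these operators whose indices $k_i$ sum to $\ell$, putting the operators with $\xi=u_2$ on the right. Apply each monomial to $e^\beta$, where $\beta=\lambda-\sum p_i$. This vector has norm 2 and pairs with $u_1$ to 1, so $\beta\in\Phi$.

In each resulting vector, take the part of highest outer degree, and within it the part of lowest polynomial degree. We obtain $\pm\prod\xi_i(-k_i)e^\lambda$. These monomials are linearly independent. By Lemma 3.1, our vectors are therefore a basis of $P^1\cap V_\lambda$. ∎

Call $p\in Q$ *admissible* if it lies in $R$ or is a multiple of a null vector. In both cases $p^\perp$ is 1-split, so it is spanned by $\Phi(p^\perp)$. By the first formula of (3.1), the image of $\pi$ contains $\mathfrak p_p$. In particular it contains $\mathfrak p_r$ for all $r\in R$.

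By Corollary 2.3(2), Proposition 3.2 applies to every unimodular $\lambda$, so the image of $\pi$ contains $\mathfrak p_\lambda$. The degrees of $\mathfrak p$ have norm at most 2, so each $e^\alpha$ acts locally nilpotently. Lemma 2.6, applied to the cokernel of $\pi$, completes the proof. ∎

## 4. Components of norm zero

In Sections 4–6, $Q$ is 4-split and $\mathfrak g=\mathfrak g_{geo}$.

Fix $\alpha\in\Phi$. By Lemma 2.4(2), $\mathfrak g$ is generated by $\mathfrak h$ and the $g_\beta$ with $|(\alpha,\beta)|\le1$. Hence **$\operatorname{ad}g_\alpha$ is locally nilpotent**.

If $p$ is admissible, then $p^\perp$ is 3-split. For $\alpha\in\Phi(p^\perp)$ put
$$h_\alpha(p)=\varepsilon(\alpha,p-\alpha)[g_\alpha,g_{p-\alpha}],$$
and let $\mathfrak n_p$ be the span of these elements. Thus $h_\alpha(0)=\alpha$ and $\mathfrak n_0=\mathfrak h$.

**Lemma 4.1.** *The map $\alpha\mapsto h_\alpha(p)$ extends linearly to $p^\perp\otimes\mathbb C$, and $\pi$ maps $\mathfrak n_p$ isomorphically onto $\mathfrak p_p$.*

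*Proof.* Skew-symmetry gives $h_{p-\alpha}(p)=-h_\alpha(p)$. Let $(\alpha,\beta)=-1$ and $\gamma=p-\alpha-\beta$. The three roots $\alpha,\beta,\gamma$ have pairwise products $-1$, and
$$[g_\alpha,[g_\beta,g_\gamma]]=\varepsilon(\alpha,\beta)\varepsilon(\alpha,\gamma)\varepsilon(\beta,\gamma)\,h_\alpha(p).$$
The sign is invariant under cyclic permutations. So the Jacobi identity reads $h_\alpha(p)+h_\beta(p)=h_{\alpha+\beta}(p)$, and Lemma 2.5 gives linearity.

The first identity now says $h_p(p)=0$. Thus $\mathfrak n_p$ is a quotient of $(p^\perp\otimes\mathbb C)/\mathbb Cp$. By (3.1) it maps onto this space. ∎

Consequently, once a bracket is known to lie in some $\mathfrak n_p$ or $\mathbb Cg_\beta$, its value can be read off from (3.1).

**Lemma 4.2.** *Let $p,q$ be admissible and $\beta\in\Phi$.*

1. *If $\beta\in\Phi(p^\perp)$, then $[h_\xi(p),g_\beta]=\varepsilon(p,\beta)(\xi,\beta)g_{\beta+p}$.*
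2. *If $(\beta,p)>0$, then $[g_\beta,\mathfrak n_p]=0$.*
3. *If $(\beta,p)=-1$, then $[g_\beta,h_\xi(p)]=\varepsilon(\beta,p)h_{s_\beta\xi}(p+\beta)$. In particular $[g_\beta,\mathfrak n_p]=\mathfrak n_{p+\beta}$.*
4. *If $p,q$ are multiples of one null vector, or if $p\in R$ and $q$ is null, then $[\mathfrak n_p,\mathfrak n_q]\subset\mathfrak n_{p+q}$.*
5. *If $(p,q)=1$, then $[\mathfrak n_p,\mathfrak n_q]\subset\mathbb Cg_{p+q}$.*

*Proof.* (1) By Lemma 2.4(2) and linearity, we may take $\xi\in\Phi(p^\perp)$ with $(\xi,\beta)\in\{0,1\}$. In the first case the bracket is zero. In the second it is $\pm[g_\xi,[g_{p-\xi},g_\beta]]=\pm g_{\beta+p}$.

(2) Write $p=km$ with $m$ null. Adding multiples of $m$ to $\xi$ does not change $h_\xi(p)$. So we may take $\xi\in\Phi(p^\perp)$ with $0\le(\xi,\beta)<(p,\beta)$. Then $g_\beta$ commutes with both $g_\xi$ and $g_{p-\xi}$.

(3) The vectors $p,\beta$ span a hyperbolic plane, whose complement is isomorphic to $p^\perp/\mathbb Zp$. So it suffices to take for $\xi$ a geometric root of this complement. Then $[g_\beta,[g_\xi,g_{p-\xi}]]=\pm[g_\xi,g_{p+\beta-\xi}]\in\mathfrak n_{p+\beta}$.

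(4) Apply (1) to both factors of $[g_\alpha,g_{q-\alpha}]$.

(5) Put $\beta=p+q$. By (3), $\mathfrak n_p=[g_\beta,\mathfrak n_{-q}]$, and by (2), $g_\beta$ commutes with $\mathfrak n_q$. Hence $[\mathfrak n_q,\mathfrak n_p]=[g_\beta,[\mathfrak n_q,\mathfrak n_{-q}]]\subset[g_\beta,\mathfrak h]$. ∎

## 5. The degree one part

Fix a null vector $\delta$. We use the following objects.

- $\mathfrak b$ is the subalgebra generated by the $g_\alpha$ with $\alpha\in\Phi(\delta^\perp)$.
- $\mathfrak a(\delta)$ is the subalgebra generated by $\mathfrak b$ and the $\mathfrak n_p$, where $p$ runs through the null vectors of the lattice $\delta^\perp$.
- $N(\delta)\subset\mathfrak g$ is the $\mathfrak a(\delta)$-submodule generated by the $g_\beta$ with $(\beta,\delta)=1$.

**Proposition 5.1.** *If $(\lambda,\delta)=1$, then $\pi:N(\delta)_\lambda\to\mathfrak p_\lambda$ is an isomorphism.*

The proof occupies this section.

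### 5.1. Surjectivity

**Lemma 5.2.** *If $m\perp\delta$ is a null vector of $Q$ and $k\ne0$, then $\mathfrak n_{km}\subset\mathfrak a(\delta)$.*

*Proof.* By Corollary 2.3, write $Q=U\oplus Q_1$ with $\delta,m\in Q_1$, and $Q_1=\langle m,m'\rangle\oplus Q_2$ with $(m,m')=1$ and $Q_2$ 2-split. Put $p=km$ and take $q\in\{u,u'\}$. Both $q$ and $p-q$ are null vectors of $\delta^\perp$.

For $\xi\in\Phi(Q_2)+\mathbb Zq$, Lemma 4.2(1) gives
$$[h_{m'}(q),[g_\xi,g_{p-q-\xi}]]=\pm k\,h_\xi(p).$$
The left side lies in $[\mathfrak n_q,\mathfrak n_{p-q}]\subset\mathfrak a(\delta)$. For the two choices of $q$ together, these $\xi$ span $m^\perp/\mathbb Zm$. ∎

For $\Pi$ and $\lambda$ as in Proposition 3.2, let $S_\lambda(\Pi)\subset\mathfrak g_\lambda$ be the span of the iterated brackets listed there, with $y_i\in\mathfrak n_{p_i}$ and with $g_\beta$ in place of $e^\beta$. By Proposition 3.2 and Lemma 5.2,
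$$\pi(S_\lambda(\Pi))=\mathfrak p_\lambda,\qquad S_\lambda(\Pi)\subset N(\delta)\quad\text{if }\delta\in\Pi\text{ and }(\lambda,\delta)=1. \tag{5.1}$$
This proves surjectivity. It remains to show that $\dim N(\delta)_\lambda\le\mathsf m(\ell)$, where $(\lambda,\lambda)=2-2\ell$.

### 5.2. A filtration

Write $Q=\langle\delta,\delta'\rangle\oplus K$, where $\delta'$ is isotropic, $(\delta,\delta')=1$, and $K$ is 3-split.

Two bimultiplicative sign functions with the same diagonal differ by the coboundary of an even sign function. Rescaling the generators by signs, we may therefore assume $\varepsilon(\delta,x)=\varepsilon(x,\delta)=1$ for $x\perp\delta$.

For $\alpha\in\Phi(K)$ and $\xi\in K\otimes\mathbb C$, put
$$g_\alpha(z)=\sum_kg_{\alpha+k\delta}z^{-k-1},\qquad \xi(k)=h_\xi(k\delta)\in\mathfrak b.$$
By Lemma 4.2 and (3.1), the following relations hold on $N(\delta)$:
$$[\xi(j),\eta(k)]=\begin{cases}j(\xi,\eta)&j+k=0,\\0&j+k\ne0,\end{cases}\qquad[\xi(k),g_\alpha(z)]=(\xi,\alpha)z^kg_\alpha(z).$$
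Together with the definition of $h_\alpha$, they show that $g_\alpha(z)$, $-g_{-\alpha}(z)$ and the $\alpha(k)$ define an action of $\widehat{\mathfrak{sl}}_2$ of level one.

Let $\omega=g_{\delta+\delta'}$, and let $F_0$ be the $\mathfrak b$-submodule generated by $\omega$. By (2.1), it contains every $g_\beta$ with $(\beta,\delta)=1$.

Let $F_{i+1}$ be the $\mathfrak b$-submodule generated by $F_i$ and all $[\mathfrak n_{u+j\delta},F_i]$, where $u$ is a null vector of $K$ and $j\in\mathbb Z$. The union of the $F_i$ is $N(\delta)$. It suffices to bound the components of
$$\overline N=\bigoplus_iF_i/F_{i-1},\qquad F_{-1}=0.$$

If $\xi\perp\delta$, then $h_\xi(u+j\delta)\in\mathfrak b$, because the lattice $\langle u,\delta\rangle^\perp$ is spanned by its geometric roots. Hence all the elements $h_\xi(u+j\delta)$ with $(\xi,\delta)=1$ induce the same operator
$$D_{u,j}:F_i/F_{i-1}\longrightarrow F_{i+1}/F_i .$$
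Put $D_u(z)=\sum_jD_{u,j}z^{-j}$.

**Lemma 5.3.** *For $\alpha\in\Phi(K)$ and null vectors $u,\tilde u$ of $K$, the following hold on $\overline N$.*

1. *$[g_{\alpha+k\delta},D_u(z)]$ is zero if $(\alpha,u)=1$, and equals $\varepsilon(\alpha,u)z^kD_{u+\alpha}(z)$ if $(\alpha,u)=-1$.*
2. *$[\xi(k),D_u(z)]=(\xi,u)z^kD_u(z)$.*
3. *$[D_u(z),D_{\tilde u}(w)]=0$ if $(u,\tilde u)=1$.*
4. *$D_u(z)\omega\in z^2\overline N[[z]]$.*

*Proof.* Part (1) follows from Lemma 4.2(2),(3).

For (2), it suffices to take $\xi=\alpha$ with $(\alpha,u)=1$, since these roots span $K$. Apply (1) twice to $\alpha(k)=-[g_\alpha,g_{k\delta-\alpha}]$. The resulting coefficient is $-\varepsilon(-\alpha,u)\varepsilon(\alpha,u-\alpha)=1$.

Part (3) holds because, by Lemma 4.2(5), the brackets in question lie in $\mathfrak b$.

For (4), we must show $[\mathfrak n_{u+j\delta},\omega]\subset F_0$ for $j\ge-1$. Note that $(u+j\delta,\delta+\delta')=j$. For $j\geq0$ use Lemma 4.2(1),(2). For $j=-1$, Lemma 4.2(3) gives
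$$[\mathfrak n_{u-\delta},\omega]=\mathfrak n_{u+\delta'}=[g_{u+\delta'+\delta},\mathfrak n_{-\delta}]\subset F_0 .\qquad\text{∎}$$

### 5.3. Locality

Two series $A(z),B(w)$ of operators are *local* if $(z-w)^k[A(z),B(w)]=0$ for some $k$. A series is *truncated on $v$* if it has only finitely many negative powers when applied to $v$.

**Lemma 5.4.** *The series $g_\alpha(z)$ and $D_u(z)$ are truncated on every vector of $\overline N$.*

*Proof.* We first show that they are pairwise local. We use Dong's lemma [Ka]: if $A,B,B'$ are pairwise local, then $[\operatorname{Res}_zA(z),B(w)]$ is local with $B'$.

Relations (3) and (4) of Definition 1.1 show that $g_\alpha(z)$ and $g_\beta(w)$ are local when $(\alpha,\beta)\ge-1$. By Dong's lemma, the set of $\beta$ for which they are local is closed. By Lemma 2.4(2), it is all of $\Phi(K)$.

Similarly, Lemma 5.3(1) and Lemma 2.4(1) show that $D_u$ is local with every $g_\alpha$.

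By Lemma 5.3(3), $D_u$ is local with some $D_{\tilde u}$. If $(u_1,u_2)=-1$, then $D_{u_2}(w)=\pm[g_{u_2-u_1},D_{u_1}(w)]$ by Lemma 5.3(1). So Dong's lemma and Corollary 2.3(3) show that $D_u$ is local with every $D_{\tilde u}$.

Now let $A,B$ be local and truncated on $v$. In the identity
$$(z-w)^kB(w)A(z)v=(z-w)^kA(z)B(w)v,$$
the powers of $w$ on the right are bounded below. Comparing coefficients of $z$ from the lowest upwards shows that $B$ is truncated on every coefficient of $A(z)v$. All our series are truncated on $\omega$, and their coefficients generate $\overline N$ from $\omega$. The lemma follows. ∎

### 5.4. Frenkel–Kac operators

By Lemma 5.4, and since $\alpha(k)=-[g_\alpha,g_{k\delta-\alpha}]$, the space $\overline N$ is a restricted module over each $\widehat{\mathfrak{sl}}_2$ above. It is also integrable. By [DLM, Theorem 3.7], it is a direct sum of irreducible integrable highest weight modules of level one. The Frenkel–Kac theorem [FK] therefore gives
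$$g_\alpha(z)=E^-_\alpha(z)E^+_\alpha(z)\,c_\alpha z^{\alpha(0)},$$
where $c_\alpha$ is independent of $z$ and $c_{-\alpha}=-c_\alpha^{-1}$.

The Heisenberg relations show that $c_\alpha$ commutes with all $\xi(k)$ for $k\neq0$. It maps degree $\lambda$ to degree $T_{\delta,\alpha}\lambda$. Each $E^+_\gamma(z)v$ is a polynomial in $z^{-1}$, because this holds for roots $\gamma$ and $E^+_\gamma$ is multiplicative in $\gamma$.

Reordering the exponentials gives
$$g_\alpha(z)g_\beta(w)=(z-w)^{(\alpha,\beta)}\,E^-_\alpha(z)E^-_\beta(w)\;c_\alpha c_\beta\;E^+_\alpha(z)E^+_\beta(w)z^{\alpha(0)}w^{\beta(0)}, \tag{5.2}$$
expanded in nonnegative powers of $w$. The factors on either side of $c_\alpha c_\beta$ are invertible.

For $(\alpha,\beta)\geq0$, relation (4) now gives $c_\alpha c_\beta=(-1)^{(\alpha,\beta)}c_\beta c_\alpha$. Replacing $\beta$ by $-\beta$ extends this to all pairs. For $(\alpha,\beta)=-1$, relation (3) gives $c_\alpha c_\beta=\varepsilon(\alpha,\beta)c_{\alpha+\beta}$.

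It follows that the elements $c_\alpha\otimes e^\alpha$ of $\operatorname{End}(\overline N)\otimes\mathbb C_\varepsilon[K]$, where $\mathbb C_\varepsilon[K]$ is the twisted group algebra, generate an abelian group and satisfy the hypothesis of Lemma 2.5. We obtain operators $c_\gamma$ for all $\gamma\in K$, with
$$c_\gamma c_{\gamma'}=\varepsilon(\gamma,\gamma')c_{\gamma+\gamma'} .$$

### 5.5. The remaining field

In the manner of Lepowsky and Wilson [LW], define
$$X_u(z)=z^{-u(0)}c_u^{-1}E^-_{-u}(z)D_u(z)E^+_{-u}(z).$$
This is well defined by Lemma 5.4. By Lemma 5.3(2), it commutes with every $\xi(k)$. Its coefficient of $z^{-j}$ has degree $j\delta$, and
$$D_u(z)=E^-_u(z)\,c_uz^{u(0)}X_u(z)\,E^+_u(z). \tag{5.3}$$
Products involving $D_u$ can be reordered as in (5.2), with $c_uX_u$ in place of $c_\alpha$ or $c_\beta$.

**Lemma 5.5.** *The series $X_u(z)=\sum_jX_jz^{-j}$ does not depend on $u$. The $X_j$ commute with one another and with all $c_\gamma$, and $X_j\omega=0$ for $j\ge-1$.*

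*Proof.* Let $(\alpha,u)=1$, so that $c_\alpha c_u=-c_uc_\alpha$. After cancelling the invertible factors, the relation $[g_\alpha(z),D_u(w)]=0$ becomes $(z-w)[c_\alpha,X_u(w)]=0$. Hence $c_\alpha$ commutes with $X_u$. These $\alpha$ generate $K$, so every $c_\gamma$ commutes with $X_u$.

Next let $(\alpha,u)=-1$. Reordering as in (5.2) and taking the residue shows that $[g_\alpha,D_u(z)]$ is $\varepsilon(\alpha,u)$ times the right side of (5.3), with $u$ replaced by $u+\alpha$ in every factor except $X_u$. Comparing with Lemma 5.3(1) gives $X_{u+\alpha}=X_u$. By Corollary 2.3(3), $X_u$ is independent of $u$.

In the same way, Lemma 5.3(3) becomes $(z-w)[X(z),X(w)]=0$. So $[X_i,X_j]$ depends only on $i+j$. By skew-symmetry it vanishes.

Finally, $\xi(k)\omega=0$ for $k\ge0$. Thus $D_u(z)\omega=E_u^-(z)c_uX(z)\omega$, and the last assertion follows from Lemma 5.3(4). ∎

All the operators generating $\overline N$ from $\omega$ are now expressed through the $c_\gamma$, $\xi(k)$ and $X_j$. Hence $\overline N$ is spanned by the vectors
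$$c_\gamma\;\xi_1(-k_1)\cdots\xi_s(-k_s)\;X_{-j_1}\cdots X_{-j_r}\,\omega,\qquad k_i\ge1,\quad j_i\ge2,$$
where the $\xi_i$ belong to a basis of $K$.

Such a vector has degree $T_{\delta,\gamma}(\delta'+(1-\ell)\delta)$, where $\ell=\sum k_i+\sum j_i$. This degree has norm $2-2\ell$ and determines $\gamma$. So the dimension of a component of norm $2-2\ell$ is at most the coefficient of $t^\ell$ in
$$\prod_{k\ge1}(1-t^k)^{-(\mu-2)}\prod_{j\ge2}(1-t^j)^{-1},$$
which is $\mathsf m(\ell)$. This proves Proposition 5.1. ∎

## 6. Proof of Theorem 1.2

### 6.1. Changing the null vector

**Lemma 6.1.** *Let $\lambda$ be unimodular. The subspace $N(\delta)_\lambda$ is the same for all null vectors $\delta$ with $(\lambda,\delta)=1$. It equals $S_\lambda(\Pi)$ for every null plane with $(\lambda,\Pi)=\mathbb Z$.*

*Proof.* By (5.1) and Proposition 5.1, $N(\delta)_\lambda=S_\lambda(\Pi)$ whenever $\delta\in\Pi$. So two choices of $\delta$ lying in a common null plane give the same subspace. It remains to connect any two choices by such steps.

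Write $\lambda=\delta_0'+c\delta_0$ as in Corollary 2.3(2), and take $U_1\oplus U_2$ orthogonal to $\delta_0,\delta_0'$. We apply Lemma 2.2(2) with $\Lambda_0=\lambda^\perp$. Every $\delta$ under consideration is congruent to $\delta_0$ modulo $\lambda^\perp$, and pairs to 1 with $\lambda-(\lambda,\lambda)\delta\in\lambda^\perp$. Hence $\mathcal T$ acts transitively on these $\delta$.

A generator $T_{w,v}$ sends $\delta_0$ to $\delta_0-(\delta_0,v)w$, which lies in the null plane $\langle\delta_0,w\rangle$. So the whole orbit is connected. ∎

Denote this subspace by $\mathfrak g'_\lambda$.

**Lemma 6.2.** *Let $\delta$ be a null vector.*

1. *If $\gamma\in\delta^\perp$ is unimodular in $\delta^\perp$, then $\mathfrak g'_\gamma\subset\mathfrak a(\delta)$.*
2. *If $(\lambda,\delta)=1$, $(\nu,\delta)=-1$, and $\lambda+\nu$ is unimodular in $\delta^\perp$, then $[\mathfrak g'_\nu,\mathfrak g'_\lambda]\subset\mathfrak a(\delta)$.*

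*Proof.* (1) Corollary 2.3(2), applied to $\delta^\perp$, gives a null plane $\Pi\subset\delta^\perp$ with $(\gamma,\Pi)=\mathbb Z$. The roots $\beta$ occurring in $S_\gamma(\Pi)$ belong to $\Phi(\delta^\perp)$. The spaces $\mathfrak n_{p_i}$ lie in $\mathfrak a(\delta)$ by Lemma 5.2.

(2) Put $\gamma=\lambda+\nu$, and choose an isotropic $u\in\delta^\perp$ with $(u,\gamma)=1$. Then $\tilde\delta=u+(u,\nu)\delta$ is isotropic, with $(\tilde\delta,\nu)=0$ and $(\tilde\delta,\lambda)=1$. Since $\delta\in\tilde\delta^\perp$, the vector $\nu$ is unimodular in $\tilde\delta^\perp$. By (1), $\mathfrak g'_\nu\subset\mathfrak a(\tilde\delta)$. Therefore
$$[\mathfrak g'_\nu,\mathfrak g'_\lambda]\subset N(\tilde\delta)_\gamma=\mathfrak g'_\gamma\subset\mathfrak a(\delta).\qquad\text{∎}$$

### 6.2. Closing the bracket

Fix $\delta$. Write $N_\pm=N(\pm\delta)$ and $\mathfrak a=\mathfrak a(\delta)=\mathfrak a(-\delta)$.

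**Lemma 6.3.** *We have $[N_+,N_-]\subset\mathfrak a+\sum_{r\in R}\mathfrak n_r$. The right side preserves both $N_+$ and $N_-$.*

*Proof.* Consider the graded $\mathfrak a$-module $C=([N_+,N_-]+\mathfrak a)/\mathfrak a$. By Lemma 6.2(2), none of its degrees is unimodular in $\delta^\perp$. By Lemma 2.6, all of them lie in the radical $R+\mathbb Z\delta$ of $\delta^\perp$. The generators of $\mathfrak a$ have degrees outside this radical, so $\mathfrak a$ acts trivially on $C$.

The module $N_+$ is generated by $\omega=g_{\beta_0}$, where $\beta_0=\delta+\delta'$. By the Jacobi identity, $C$ is therefore spanned by classes $[\omega,y]$ with $y\in\mathfrak g'_\nu$ and $\nu\in-\beta_0+R+\mathbb Z\delta$.

Choose a null plane $\Pi\ni\delta$, so that $\mathfrak g'_\nu=S_\nu(\Pi)$. There are two kinds of spanning vector $y$.

- Suppose $y=[y_1,y']$, with $y'\in N_-$, $y_1\in\mathfrak n_p\subset\mathfrak a$ and $(p,\nu)<0$. Then $(p,\beta_0)>0$, so $y_1$ commutes with $\omega$ by Lemma 4.2(2). Hence $[\omega,y]=[y_1,[\omega,y']]$ vanishes in $C$.
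- Suppose $y=g_\nu$. The condition $(\nu,\nu)=2$ forces $\nu=r-\beta_0$ with $r\in R$. Then $[\omega,y]\in\mathfrak n_r$.

This proves the inclusion. By Lemma 4.2(1),(4), each $\mathfrak n_r$ normalizes $\mathfrak a$ and sends $g_\beta$ to a multiple of $g_{\beta+r}$. So it preserves $N_\pm$. ∎

Grade $\mathfrak g$ by pairing with $\delta$. Let $\mathfrak s$ be the subalgebra of elements of degree zero that preserve both $N_\pm$. Let $\mathfrak m_\pm$ be the subalgebra generated by $N_\pm$.

Lemma 6.3 gives $[N_+,N_-]\subset\mathfrak s$. By induction on the length of a bracket, $[N_\mp,\mathfrak m_\pm]\subset\mathfrak s+\mathfrak m_\pm$. So the subspace $\mathfrak m_-+\mathfrak s+\mathfrak m_+$ contains $\mathfrak h$ and $N_\pm$ and is stable under bracketing with them. These elements generate $\mathfrak g$, by Lemma 2.4(1). Hence
$$\mathfrak g=\mathfrak m_-\oplus\mathfrak s\oplus\mathfrak m_+ ,$$
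and the degree one part of $\mathfrak g$ is exactly $N(\delta)$.

This holds for every $\delta$. By Proposition 5.1, $\ker\pi$ therefore has no unimodular degrees. By Lemma 2.6, its degrees lie in $R$.

Finally let $r\in R$. The component $\mathfrak g_r$ is spanned by the spaces $[g_\alpha,\mathfrak g_{r-\alpha}]$, together with $\mathfrak h$ if $r=0$. Since $r-\alpha$ is unimodular of norm 2, we now know that $\mathfrak g_{r-\alpha}=\mathbb Cg_{r-\alpha}$. Thus $\mathfrak g_r=\mathfrak n_r$, on which $\pi$ is injective by Lemma 4.1.

So $\pi$ is injective, and Theorem 1.3 completes the proof. ∎

## 7. Simplicity and the number 26

We prove Theorem 1.4. Assume that $Q$ is 2-split and nondegenerate. We use three known results.

- The contravariant form on $V$ induces an invariant symmetric form on $\mathfrak p$. It pairs $\mathfrak p_\lambda$ with $\mathfrak p_{-\lambda}$ and is nondegenerate on $\mathfrak h$ [Bo].
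- For $\lambda\ne0$ of norm $2-2\ell$, the rank of this pairing is the coefficient of $t^\ell$ in $\chi(t)\prod_k(1-t^k)^{-(\mu-2)}$. Here $\chi$ is the character of the irreducible Virasoro module of highest weight $0$ and central charge $26-\mu$. This is Brower's description of the physical states [Br], see also [GN]. It depends only on the complex quadratic space $\mathfrak h$ and the vector $\lambda$.
- The vacuum Virasoro module, with character $\prod_{k\ge2}(1-t^k)^{-1}$, is irreducible unless its central charge is $1-6(a-b)^2/ab$ for coprime integers $a,b\ge2$ [GK].

The last expression is an integer only if $ab$ divides 6, and then it equals zero. So for $\mu\ne26$ the rank is $\mathsf m(\ell)$, and the form on $\mathfrak p$ is nondegenerate. For $\mu=26$ we have $\chi=1$. The radical of the form is then a nonzero ideal, and the quotient has the stated multiplicities.

It remains to show that every proper ideal $I$ lies in the radical of the form. Since $R=0$, the ideal $I$ is graded.

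Suppose that $I$ contains some $e^\alpha$ with $\alpha\in\Phi$, or a nonzero element of $\mathfrak h$. The roots $b(v)$ span $\mathfrak h$, so $I$ contains some $e^{b(v)}$. Any two of these roots are joined by a chain with consecutive pairings 1, so $I$ contains all of them. It then contains $\mathfrak h$, and equals $\mathfrak p$.

A proper ideal is therefore orthogonal to $\mathfrak h$ and to every $e^\alpha$. These generate $\mathfrak p$ by Theorem 1.3, and $I^\perp$ is an ideal. Hence $I^\perp=\mathfrak p$. ∎
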